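\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{An Exact Renormalization Group Monotone and Certified Phase Classification for Two-Dimensional Lattice Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The machine-learning renormalization group (MLRG) of Hou and You classifies phases and locates critical points with an RG monotone whose existence is assumed and whose values are fitted. We construct a monotone for the exact RG flow of reflection-positive lattice models with square symmetry. It is the sum of the finite-size central charges over all dyadic scales. Our main result is a dichotomy: either this sum diverges, or finite-size corrections decay exponentially and the transfer matrix has a uniform gap above $N$ nearly degenerate levels. In the second case, for strictly positive weights, the ground state degeneracy used in MLRG converges to $N$ and there are exactly $N$ periodic pure Gibbs states. This case is certified by one explicit inequality at one scale, which needs no knowledge of the number of phases or of any internal symmetry. It follows that the monotone, suitably rescaled, is continuous, computable, and maximal exactly on the critical set. For the Ising model it peaks at the exact critical coupling.
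\end{abstract}

\maketitle

\section{Introduction}

The renormalization group (RG) sorts lattice models by where they flow under coarse-graining. A function that decreases along the flow turns this picture into a landscape, with phases in the valleys and critical points on the ridges. Hou and You \cite{HY} built their machine-learning renormalization group (MLRG) on this idea. A student Boltzmann machine learns a coarse-grained model from a teacher, and a third network fits an RG monotone to the resulting flow. Critical points are read from the peaks of the monotone, and phases are labeled by the ground state degeneracy of Gu and Wen \cite{GW}. The method assumes a strong form of the $c$-theorem \cite{Zam}, and the evidence for it is numerical and concerns the Ising model.

Prior rigorous work controls the flow near particular fixed points. Tensor RG maps have been analyzed near the high- and low-temperature fixed points \cite{KR1,KR2,EKR}. More recently, the proof of the Haldane gap \cite{OAI} introduced a test on the purities of finite transfer matrices, which has since been extended in several directions \cite{Grover,Lu,Tasaki}. The program of MLRG needs a statement about a whole parameter space. There the number of phases is not known in advance, and nearly degenerate phases may split at scales far beyond the one that is examined.

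In this study, we prove such a statement for reflection-positive models. We define a monotone directly from the Casimir energy and show that it is finite exactly when the model is massive. The main step is a finite-size criterion that holds for any number of competing phases. We then show that the ground state degeneracy counts the pure phases. All results are analytic, and they concern the exact flow that MLRG approximates.

Section~\ref{sec:method} sets up the models and the flow, defines the monotone, and proves the key estimate. Section~\ref{sec:results} proves the dichotomy (Sec.~\ref{sec:dich}), the properties of the monotone (Sec.~\ref{sec:mono}) and the counting of phases (Sec.~\ref{sec:gibbs}), and then locates transitions (Secs.~\ref{sec:locate} and \ref{sec:ising}). Section~\ref{sec:summary} compares with earlier work and lists the limitations.

\section{Methodology}\label{sec:method}

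\subsection{Reflection-Positive Models}

We work on the Lieb lattice, as in Ref.~\cite{HY}. Each vertex of the square lattice carries a spin $x$ in a finite set $\Omega$, and each edge carries a spin $y$ in another finite set. The spins may have any number of components, all in the trivial representation $\mathsf A_1$ of the point group. The bond energy $\epsilon_J(x,y)$ is an arbitrary real function, and $J$ denotes the table of its values. No internal symmetry is assumed. We call these systems \emph{Lieb models}.

Summing over an edge spin gives the bond weight
\begin{equation}
W(x,x')=\sum_y \e^{-\epsilon_J(x,y)-\epsilon_J(x',y)} .
\end{equation}
This matrix is positive semidefinite and has strictly positive entries. The row transfer matrix at circumference $m$ is $M_m=V^{1/2}W^{\otimes m}V^{1/2}$, where $V$ is diagonal with entries $\prod_iW(x_i,x_{i+1})$. The partition function of the $m\times n$ torus therefore satisfies
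\begin{equation}\label{eq:adm}
Z(m,n)=\Tr M_m^{\,n}=Z(n,m),\qquad 0\ne M_m\succeq0,\qquad m,n\ge1 .
\end{equation}
We call any family of finite matrices with these properties \emph{admissible}. Every square-symmetric model with a real symmetric transfer matrix gives an admissible family when restricted to even sizes. This is the form of reflection positivity \cite{FILS} that we use. The eigenvalues of $M_m$ are written $\lambda_1(m)\ge\lambda_2(m)\ge\cdots$, padded with zeros.

\subsection{Exact Real Space Renormalization}

One MLRG step replaces a square-graph teacher by a cross-graph student and enlarges the lattice constant by $\sqrt2$. A student with zero loss always exists: take its hidden spin to be the list of the teacher's four hidden spins. Any student with zero loss reproduces the plaquette weight up to a constant. Two exact steps thus act on torus partition functions as
\begin{equation}
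(\mathcal RZ)(m,n)=Z(2m,2n),
\end{equation}
up to a constant factor per site. More generally, \emph{blocking by $L$} replaces $Z(m,n)$ by $Z(Lm,Ln)$. The blocked family is admissible, with matrices $M_{Lm}^L$. Everything below depends only on $Z$, so it does not matter how the students encode their hidden spins.

\subsection{Constructing the RG Monotone}

\begin{lemma}\label{lem:basic}
For an admissible family, $f=\lim_m m^{-1}\ln\lambda_1(m)$ exists and is finite. The Casimir term $a(m)=\ln\lambda_1(m)-mf$ is nonnegative and nonincreasing.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:adm}, $\ln\lambda_1(m)=\lim_n n^{-1}\ln\Tr M_n^{\,m}$. For $M\succeq0$, the function $\ln\Tr M^m$ is convex in $m$, and $m^{-1}\ln\Tr M^m$ is nonincreasing. Both properties pass to the limit. The second shows that $f$ exists, and the first that it is finite. The second also gives $a\ge0$. Finally, a convex sequence with $a(m)/m\to0$ cannot increase anywhere.
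\end{proof}

From now on we rescale $M_m$ by $\e^{-mf}$, so that $f=0$ and $\lambda_1(m)=\e^{a(m)}$. For $m'\ge m$ and $n'\ge n$ we then have
\begin{equation}\label{eq:basic}
Z(m,n)\ge\e^{m\,a(n)}\ge1,\qquad
Z(m',n')\le Z(m,n)\,\e^{(m'-m)a(n)+(n'-n)a(m)} .
\end{equation}
The finite-size central charge and the torus amplitude are
\begin{equation}
c(L)=\frac6\pi\,L\,a(L),\qquad z(L)=Z(L,L).
\end{equation}
At an isotropic conformal point, $c(L)$ is expected to tend to the central charge \cite{BCN,Affleck}. Blocking by $L$ turns $c(m)$ and $z(m)$ into $c(Lm)$ and $z(Lm)$. We define the monotone by
\begin{equation}\label{eq:C}
C=\sum_{k\ge0}c(2^k)\in[0,\infty],\qquad \Phi=1-\e^{-C}\in[0,1].
\end{equation}
Summing a nonnegative function along an orbit is a standard way to obtain a decreasing quantity. The work lies in showing that this sum is finite, continuous and computable exactly where it should be.

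\subsection{Bounding the Casimir Energy}

The following estimate drives the argument. If $Z$ is bounded over a range of sizes, the transfer matrices in that range have nearly bounded rank. Bounded rank is a polynomial identity among partition functions, and the symmetry $Z(m,n)=Z(n,m)$ lets us extrapolate this identity to much larger circumferences. A sizable Casimir energy would make the rank large there.

\begin{lemma}\label{lem:key}
Let $r\ge3$ and $n\ge1$ be integers, and put $D=3\cdot6^r$. Suppose that $Z(m,m')\le r/\e$ for all $m,m'\le Dn$, and that $\theta=n\,a(n)\le1/2$. Then $\theta\le4r\,\e^{-n/D}$.
\end{lemma}

\begin{proof}
We may assume $\theta>0$. For $m\le Dn$ we have $\lambda_{r+1}(m)\le Z(m,1)/(r+1)\le1/\e$. Hence, for all $k\ge1$,
\begin{equation}\label{eq:tail}
\sum_{i>r}\lambda_i(m)^k\le r\,\e^{-k}.
\end{equation}

\emph{A rank test.} Let $F(j)$ be the elementary symmetric polynomial of degree $r+1$ in the eigenvalues of $M_{jn}^{\,n}$. Newton's identities express $F(j)$ through the power sums
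\[
p_k(j)=Z(jn,kn)=\sum_i\lambda_i(kn)^{jn},\qquad 1\le k\le r+1 .
\]
The expression has one monomial $p_{k_1}p_{k_2}\cdots$ for each partition $k_1+k_2+\cdots=r+1$, and the absolute values of its coefficients sum to $1$ \cite{Macdonald}. Let $\tilde F(j)$ be the same expression with each sum cut off at $i\le r$. By Eq.~\eqref{eq:tail}, the cutoff changes each $p_k(j)$ by at most $r\e^{-n}$. If all the $p_k(j)$ are at most $S\ge1$, then
\begin{equation}\label{eq:cut}
|F(j)-\tilde F(j)|\le r(r+1)S^r\e^{-n}.
\end{equation}

\emph{Small circumferences.} Let $j\le D$. Each term of $F(j)$ contains an eigenvalue of index larger than $r$, so Eq.~\eqref{eq:tail} gives $F(j)\le r^{r+1}\e^{-n}$. Using Eq.~\eqref{eq:cut} with $S=r$,
\begin{equation}\label{eq:small}
|\tilde F(j)|\le(r+2)\,r^{r+1}\e^{-n}.
\end{equation}

\emph{A large circumference.} Put $R=\lceil\ln(2r+1)/\theta\rceil$, so that $2r+1\le\e^{R\theta}\le5r$. The eigenvalues of $M_{Rn}^{\,n}$ are at most $\e^\theta\le2$. Their sum is at least $2r+1$ by Eq.~\eqref{eq:basic}. Choosing $r+1$ distinct indices one after another gives
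\[
(r+1)!\,F(R)\ge\prod_{i=0}^r(2r+1-2i)\ge(r+1)! ,
\]
so $F(R)\ge1$. Also $p_k(R)\le Z(1,kn)\e^{R\theta}\le2r^2$, so Eq.~\eqref{eq:cut} applies at $j=R$ with $S=2r^2$.

\emph{Extrapolation.} Expanding the products gives $\tilde F(j)=\sum_s\alpha_s\beta_s^{\,j}$, with distinct bases $0\le\beta_s\le\Lambda=\e^{(r+1)\theta}$. The number of bases is at most the coefficient of $t^{r+1}$ in $\prod_{k\ge1}(1-t^k)^{-r}$. Evaluating at $t=1/3$ bounds it by $3^{r+1}2^r=D$.

We now use an elementary estimate of Tur\'an type \cite{Turan}. On the nodes $\beta_s$, the function $t^{R-1}$ equals its Newton interpolant $\sum_{i<D}h_i\prod_{s\le i}(t-\beta_s)$. The divided differences obey $|h_i|\le\binom{R-1}{i}\Lambda^{R-1-i}$. The coefficients of the $i$th product have absolute sum at most $(2\Lambda)^i$. Multiplying by $\alpha_s\beta_s$ and summing over the nodes gives
\begin{equation}\label{eq:turan}
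|\tilde F(R)|\le\Lambda^R(2R)^D\max_{1\le j\le D}|\tilde F(j)| .
\end{equation}
Since $\Lambda^R\le(5r)^{r+1}$, Eqs.~\eqref{eq:cut}--\eqref{eq:turan} yield
\[
1\le F(R)\le2(r+2)(5r^2)^{r+1}(2R)^D\e^{-n}\le(4R)^D\e^{-n}.
\]
Thus $R\ge\e^{n/D}/4$. The claim follows from $R\theta\le\ln(5r)\le r$.
\end{proof}

\section{Results and Analysis}\label{sec:results}

\subsection{Massive and Critical Points}\label{sec:dich}

\begin{theorem}\label{thm:main}
For an admissible family the following are equivalent.
\begin{enumerate}
\item[(a)] $C<\infty$.
\item[(b)] $c(L)\le\e^{-34z(L)}$ for some $L$.
\item[(c)] There are an integer $N\ge1$ and $\gamma>0$ such that, for every $K\ge1$ and all $m,n$ with $1/K\le m/n\le K$,
\begin{equation}\label{eq:E}
\sum_{j\le N}|\lambda_j(m)^n-1|+\sum_{j>N}\lambda_j(m)^n\le A_K\,\e^{-\gamma\min(m,n)} ,
\end{equation}
where $A_K$ does not depend on $m,n$.
\item[(d)] $a(m)\to0$, and there are $N'$ and $\gamma'>0$ with $\lambda_{N'+1}(m)\le\e^{-\gamma'}\lambda_1(m)$ for all large $m$.
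\end{enumerate}
Moreover, for any $L$ as in (b),
\begin{equation}\label{eq:rem}
\sum_{2^k\ge L}c(2^k)\le16\sqrt{c(L)},\qquad N\le z(L)\,\e^{8\sqrt{c(L)}} .
\end{equation}
\end{theorem}

We call a family \emph{massive} if these conditions hold and \emph{critical} otherwise. Gapless phases count as critical. The theorem excludes intermediate behavior such as $c(L)\sim L^{-1}$ or $c(L)\sim(\ln L)^{-2}$. It also shows that a critical family with $z(L)\le z_0$ for all $L$ has $c(L)>\e^{-34z_0}$ at every scale.

\begin{proof}[Proof that (b) implies (a)]
Write $\varepsilon=c(L)$ and $z=z(L)$. If $\varepsilon=0$, then $a$ vanishes from $L$ on, and $z(\ell)\le z$ for $\ell\ge L$ by Eq.~\eqref{eq:basic}. So assume $\varepsilon>0$. Take $r=\lceil3z\rceil$ and $D=3\cdot6^r\ge648$. Since $z\ge1$, we have $D^4\le18^46^{12z}\le\e^{34z}$, so $\varepsilon\le D^{-4}$.

Set $\varepsilon_i=4^{-i}\varepsilon$, $n_i=\lceil\varepsilon_i^{-1/2}\rceil\le2\varepsilon_i^{-1/2}$, $\ell_0=L$ and $\ell_{i+1}=n_i\ell_i$. We prove by induction that
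\begin{equation}\label{eq:ind}
\ell_i\,a(\ell_i)\le\varepsilon_i,\qquad
z(\ell_i)\le z\exp\Big(4\sum_{l<i}\sqrt{\varepsilon_l}\Big)\le z\,\e^{8\sqrt\varepsilon}.
\end{equation}
This holds for $i=0$. Assume it for $i$ and block by $\ell_i$. For $m,m'\le Dn_i$, Eq.~\eqref{eq:basic} bounds the blocked partition function by
\[
z(\ell_i)\,\e^{2Dn_i\varepsilon_i}\le z\,\e^{8/D^2+4/D}\le3z/\e\le r/\e .
\]
The quantity $\theta$ of Lemma~\ref{lem:key} is $\ell_{i+1}a(\ell_{i+1})\le n_i\varepsilon_i\le1/2$. With $w=\varepsilon_i^{-1/4}\ge D$, the lemma gives
\[
\ell_{i+1}a(\ell_{i+1})\le4r\,\e^{-w^2/D}\le4w\,\e^{-w}\le w^{-4}/4=\varepsilon_{i+1}.
\]
Equation~\eqref{eq:basic} also gives $z(\ell_{i+1})\le z(\ell_i)\e^{2n_i\varepsilon_i}\le z(\ell_i)\e^{4\sqrt{\varepsilon_i}}$. This completes the induction.

For $\ell_i\le\ell<\ell_{i+1}$ we have $\ell a(\ell)\le\varepsilon_i\ell/\ell_i$. The powers of two in this range therefore contribute at most $2n_i\varepsilon_i\le4\sqrt{\varepsilon_i}$ to $\sum_k2^ka(2^k)$. Summing over $i$ and multiplying by $6/\pi$ gives the first bound in Eq.~\eqref{eq:rem}. The second follows from Eq.~\eqref{eq:ind} once (c) is proved, because then $z(\ell_i)\to N$.
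\end{proof}

\begin{proof}[Proof that (a) implies (c)]
\emph{Step 1: the limit is an integer.} Let $L_k=2^k$. By Eq.~\eqref{eq:basic}, $z(L_{k+1})\le z(L_k)\e^{2L_ka(L_k)}$. The exponents are summable and $z\ge1$, so $z(L_k)$ converges to a real number $N\ge1$. For $m,n\in[L_k,L_{k+p}]$, Eq.~\eqref{eq:basic} gives
\begin{equation}\label{eq:sand}
z(L_{k+p})\,\e^{-2^{p+1}L_ka(L_k)}\le Z(m,n)\le z(L_k)\,\e^{2^{p+1}L_ka(L_k)} .
\end{equation}
Hence $Z(m,n)\to N$ as $m,n\to\infty$ with bounded ratio.

Consider $q(x)=2x-3x^2+x^4=x(1-x)^2(2+x)$. It satisfies $q(x)\ge x/2$ on $[0,1/2]$ and $q(x)\ge(1-x)^2$ on $[1/2,\infty)$. We have
\begin{equation}\label{eq:q}
\Tr q(M_m^{\,n})=2Z(m,n)-3Z(m,2n)+Z(m,4n)\to0 .
\end{equation}
So the eigenvalues of $M_m^{\,n}$ above $1/2$ tend to $1$, and the sum of the others tends to $0$. It follows that $N$ is an integer and that exactly $N$ eigenvalues tend to $1$.

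\emph{Step 2: the splitting is controlled by the excited levels.} Let $t(m,n)=\sum_{j>N}\lambda_j(m)^n$ and $\eta_{j,k}=L_k\ln\lambda_j(L_k)$. For large $k$ define
\[
P_k=\sum_{j\le N}\eta_{j,k},\qquad Q_k=\frac12\sum_{j\le N}\eta_{j,k}^2,
\]
\[
\sigma_k=\sup_{l\ge k}\max(|P_l|,Q_l),\qquad
\tau_k=\sup_{l\ge k}\ \max_{L_l\le m\le4L_l}t(m,L_l).
\]
Both $\sigma_k$ and $\tau_k$ tend to zero by Step 1. For $1/4\le\alpha\le8$ with $\alpha L_k$ an integer, Taylor expansion gives
\begin{equation}\label{eq:taylor}
Z(L_k,\alpha L_k)=N+\alpha P_k+\alpha^2Q_k+O(Q_k^{3/2})+t(L_k,\alpha L_k).
\end{equation}
Apply this to both sides of $Z(L_k,L_{k+1})=Z(L_{k+1},L_k)$ and of $Z(L_k,L_{k+2})=Z(L_{k+2},L_k)$. Up to errors $O(\tau_k+\sigma_k^{3/2})$,
\[
2P_k+4Q_k=U:=\tfrac12P_{k+1}+\tfrac14Q_{k+1},\qquad
4P_k+16Q_k=U':=\tfrac14P_{k+2}+\tfrac1{16}Q_{k+2}.
\]
The solution is $P_k=U-U'/4$ and $Q_k=(U'-2U)/8$. Since $|U|\le\frac34\sigma_k$ and $|U'|\le\frac5{16}\sigma_k$, both are at most $\frac{53}{64}\sigma_k$ in absolute value. The same holds at every $l\ge k$, so $\sigma_k\le\frac{53}{64}\sigma_k+O(\tau_k+\sigma_k^{3/2})$. Therefore $\sigma_k=O(\tau_k)$.

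\emph{Step 3: the weight of the excited levels is squared at each step.} Let $L_k\le m\le8L_k$ and $i\in\{0,1,2\}$. Applying Eq.~\eqref{eq:taylor} at circumference $L_{k+i}$, with $t(L_{k+i},m)\le t(L_{k+i},L_k)\le\tau_k$, gives $Z(m,L_{k+i})=N+O(\tau_k)$. By the identity in Eq.~\eqref{eq:q},
\[
t(m,L_k)\le2\Tr q(M_m^{L_k})=O(\tau_k).
\]
Since $t(m,2L_k)\le t(m,L_k)^2$, we obtain $\tau_{k+1}=O(\tau_k^2)$. Hence $\tau_k\le\e^{-\gamma_0L_k}$ for some $\gamma_0>0$ and all large $k$.

Now $z(L_k)=N+O(\tau_k)$ and $L_ka(L_k)=\eta_{1,k}=O(\tau_k^{1/2})$. By Eq.~\eqref{eq:sand}, $Z(m,n)=N+O(\e^{-\gamma_0\min(m,n)/4})$ at any bounded ratio. Inserting this in Eq.~\eqref{eq:q} and using the two lower bounds on $q$ gives Eq.~\eqref{eq:E} with $\gamma=\gamma_0/8$.
\end{proof}

\begin{proof}[Proof that (c) implies (d), and that (d) implies (b)]
The first implication follows from Eq.~\eqref{eq:E} with $n=m$. For the second, fix an integer $K\ge1$ and choose $n_0$ with $Ka(n_0)\le\gamma'/2$. For $m=Kn$ and large $n$,
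\begin{align*}
Z(m,n)&\le N'\lambda_1(m)^n+Z(m,n_0)\big(\e^{-\gamma'}\lambda_1(m)\big)^{n-n_0}\\
&\le\e^{na(n)}\big[N'+Z(1,n_0)\,\e^{\gamma'n/2-\gamma'(n-n_0)}\big]\le(N'+1)\,\e^{na(n)} .
\end{align*}
Since $Z(m,n)\ge\e^{Kna(n)}$ and $K$ is arbitrary, $na(n)\to0$. The case $K=1$ then shows that $z(n)$ is bounded. So (b) holds for all large $L$.
\end{proof}

\subsection{The Monotone Across Parameter Space}\label{sec:mono}

\begin{theorem}\label{thm:mono}
For every admissible family, $\Phi(\mathcal RZ)\le\Phi(Z)$, with strict inequality if $0<\Phi<1$. The value $\Phi=1$ is taken exactly on the critical families. On the parameter space of Lieb models with given spin sets:
\begin{enumerate}
\item[(i)] $\Phi$ is continuous, the massive set is open, and $N$ is upper semicontinuous on it;
\item[(ii)] a single algorithm computes $\Phi(J)$ to any prescribed accuracy, at massive and critical points alike.
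\end{enumerate}
\end{theorem}

\begin{proof}
We have $C(Z)=c(1)+C(\mathcal RZ)$. If $c(1)=0$, then $C=0$ by Lemma~\ref{lem:basic}. This gives the monotonicity, and Theorem~\ref{thm:main} identifies the set $\Phi=1$.

(i) The free energy is Lipschitz in the bond energies, so $c(L)$ and $z(L)$ are continuous in $J$. If $C(J)=\infty$, continuity of the partial sums gives continuity of $\Phi$ at $J$. If $C(J)<\infty$, fix $\delta>0$. For a large power of two $L$,
\begin{equation}\label{eq:strict}
c(L)<\min\big(\delta^2,\e^{-34z(L)}\big),\qquad z(L)\,\e^{8\sqrt{c(L)}}<N(J)+1 .
\end{equation}
These inequalities persist in a neighborhood of $J$. By Eq.~\eqref{eq:rem}, every model there is massive, has at most $N(J)$ low levels, and has remainder at most $16\delta$ in Eq.~\eqref{eq:C}.

(ii) The number $b=2\ln\lambda_1(1)-\ln\lambda_1(2)$ does not depend on the normalization, and $b=2a(1)-a(2)\ge a(1)$. So $m^{-1}\ln\lambda_1(m)$ approximates $f$ within $b/m$. Hence $c(L)$ and $z(L)$ are computable from $J$. Run through $L=2^k$ with increasing precision. Stop when either the partial sum in Eq.~\eqref{eq:C} exceeds $\ln(1/\delta)$, or the first inequality in Eq.~\eqref{eq:strict} is verified. By Theorem~\ref{thm:main} one of these must happen. In both cases the partial sum determines $\Phi$ within $16\delta$.
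\end{proof}

In particular, critical points cannot accumulate at a massive coexistence point. Such a point is not a maximum of $\Phi$ with value $1$, and it is detected through $N$ instead.

\subsection{Counting the Phases}\label{sec:gibbs}

Put $X(m,n)=Z(m,n)^2/Z(m,2n)$. The ground state degeneracy of Refs.~\cite{GW,HY}, evaluated on the exact tensor at scale $L$, is $X(L,L)$. In a massive model it converges exponentially to $N$, by Eq.~\eqref{eq:E}. We now identify this integer. A Gibbs state is \emph{periodic} if it is invariant under a finite-index group of translations.

\begin{theorem}\label{thm:gibbs}
A massive Lieb model has $N$ distinct translation-invariant ergodic Gibbs states $\mu_1,\dots,\mu_N$, and every periodic Gibbs state is a mixture of them. There are $A,\gamma>0$ such that
\begin{equation}\label{eq:clust}
|\mu_i(OO')-\mu_i(O)\mu_i(O')|\le A\,\|O\|_\infty\|O'\|_\infty\,\e^{-\gamma d}
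\end{equation}
whenever $O$ and $O'$ lie on opposite sides of a horizontal or vertical strip of width $d$.
\end{theorem}

We use three standard facts \cite{Georgii}. First, an event invariant under a nonzero translation agrees almost surely with a tail event, and conditioning a Gibbs state on a tail event gives a Gibbs state. Second, the ergodic components of a periodic Gibbs state are Gibbs states, and distinct ergodic states are mutually singular. Third, translation-invariant Gibbs states attain the supremum in the variational principle for the free energy.

\begin{proof}
Let $L$ run through powers of two. Let $\Pi$ project on the top $N$ eigenvectors of $M=M_m$. Decrease $\gamma$ so that $\lambda_{N+1}(m)\le\e^{-\gamma}$ for large $m$. An observable $O$ on rows $0,\dots,h$ defines a matrix $\hat O$, by inserting $O$ into the sum that defines $M^h$. Since $M$ has positive entries, $\|\hat O\|\le\|O\|_\infty\lambda_1^h$. On the $m\times n$ torus, $\langle O\rangle_{m,n}=\Tr(\hat OM^{n-h})/Z(m,n)$.

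\emph{Step 1: the torus states converge.} Fix $\delta\in(0,1/2]$, and let $|O|\le1$ be supported in a square of side $(1-\delta)L$. For $m,n\in\{L,2L\}$, Eq.~\eqref{eq:E} gives $\langle O\rangle_{m,n}=\Tr(\hat O\Pi)/N+O(\e^{-\gamma\delta L})$. The main term does not depend on $n$. Using this in both lattice directions compares the $L\times L$ and $2L\times2L$ tori. Summing over scales gives a Gibbs state $\mu$ with all the lattice symmetries, and
\begin{equation}\label{eq:conv}
|\langle O\rangle_{L,L}-\mu(O)|=O(\e^{-\gamma\delta L}).
\end{equation}

\emph{Step 2: $\mu$ has at most $N$ components.} Along a subsequence, $\Pi\hat O\Pi$ converges in the eigenbasis to an $N\times N$ matrix $\alpha(O)$, for every local $O$. Vertical translates of $O$ give the same matrix. Let $O_1,\dots,O_k$ lie in successive horizontal slabs at distances at least $d$. Replacing the powers of $M$ between the slabs by $\Pi$ gives
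\begin{equation}\label{eq:multi}
\Big|\mu(O_1\cdots O_k)-\frac1N\Tr\big[\alpha(O_1)\cdots\alpha(O_k)\big]\Big|\le(k-1)\,\e^{-\gamma d}\prod_i\|O_i\|_\infty .
\end{equation}
Let $\bar O$ be the ergodic average of $O$ under vertical shifts. Averaging Eq.~\eqref{eq:multi} gives $\mu(\bar O^k)=\Tr\alpha(O)^k/N$. If $\chi$ is the characteristic polynomial of $\alpha(O)$, then $\mu(\chi(\bar O)^2)=0$, so $\bar O$ takes at most $N$ values. The functions $\bar O$ are $L^2$-dense among the vertically invariant functions. The invariant $\sigma$-algebra therefore has at most $N$ atoms $E_i$. Write $w_i=\mu(E_i)$ and $\mu_i=\mu(\cdot\,|E_i)$.

For $k=2$, Eq.~\eqref{eq:multi} bounds $|\mu(OO')-\mu(\bar O\bar O')|$ by $\e^{-\gamma d}\|O\|_\infty\|O'\|_\infty$. The bound does not depend on the supports, so it extends to all bounded functions of the two half-planes. Each $E_i$ is almost surely measurable in either half-plane, because it is vertically invariant. Replacing $O$ by $O1_{E_i}$ gives Eq.~\eqref{eq:clust} for horizontal strips, with $A=\max_iw_i^{-1}$.

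The horizontal shift permutes the $E_i$, so some power of it fixes them. By the rotated version of the result just proved, that power is mixing on each atom of the horizontally invariant $\sigma$-algebra. So each $E_i$ is a union of such atoms. By symmetry the two partitions agree. Hence each $\mu_i$ is translation invariant and satisfies Eq.~\eqref{eq:clust} in both directions.

\emph{Step 3: $\mu$ has at least $N$ components.} Work on the $L\times L$ torus. For a row configuration $x$, let $\phi(x)\in\mathbb R^N$ list the values of the top $N$ orthonormal eigenvectors. The first is strictly positive, so $u=\phi/|\phi|$ is well defined. By Eq.~\eqref{eq:E}, up to $O(\e^{-\gamma L})$ in $\ell^1$, one row has law $|\phi(x)|^2/N$, and two adjacent rows have law
\[
\rho(x,x')\,u(x)\cdot u(x'),\qquad \rho(x,x')=M(x,x')|\phi(x)||\phi(x')|/N .
\]
The first statement gives $\langle uu^T\rangle\to I/N$. For the second, $\sum\rho\le\lambda_1$ and $\sum\rho\,u\cdot u'=N^{-1}\sum_{j\le N}\lambda_j$. Thus $\sum\rho\,(1-u\cdot u')=O(\e^{-\gamma L})$, and
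\[
\langle|u(x)-u(x')|^2\rangle=O(\e^{-\gamma L}).
\]

Since $W$ has positive entries, there is $\kappa$ such that any configuration on any $s$ sites has probability at least $\e^{-\kappa s}$, given all other spins. Choose $\delta\le1/2$ with $\kappa\delta\le\gamma/2$. Let $v(x)$ be the value of $u$ after a fixed segment of $\lceil\delta L\rceil$ sites of $x$ is reset to a fixed configuration. Conditioning on all spins outside that segment gives
\[
\langle|v(x)-u(x')|^2\rangle\le\e^{\kappa\lceil\delta L\rceil}\langle|u(x)-u(x')|^2\rangle=O(\e^{-\gamma L/2}).
\]
Let $v_t$ be the value of $v$ on row $t$. The triangle inequality along $L/2$ rows shows that $\langle v_0v_{L/2}^T\rangle\to I/N$. This observable fits in a square of side $(1-\delta)L$. Equations~\eqref{eq:conv} and \eqref{eq:clust} therefore give
\[
\sum_iw_i\,\mu_i(v)\mu_i(v)^T\to I/N .
\]
The rank of the left side is at most the number of atoms. So there are exactly $N$ atoms.

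\emph{Step 4: there are no other states.} Suppose an ergodic periodic Gibbs state differs from all the $\mu_i$. The lattice symmetries permute the $\mu_i$, so its average $\nu$ over these symmetries is singular to $\mu$. Fix $s>2\ln(2N)$. Then there are a power of two $\ell$ and an event $B$ on $[0,\ell]^2$ with $\nu(B)\ge1/2$ and $\mu(B)\le\e^{-s}$. We can take $B$ invariant under the symmetries of the square, by intersecting the eight images of a local event that nearly separates $\nu$ from $\mu$.

Tile the torus by translates of this square, sharing their boundaries, and multiply the weight of each tile by $\e^{h1_B}$. The transfer matrix across one layer of tiles is symmetric. The new model $Z_h$ is therefore admissible on sizes divisible by $2\ell$, and $Z_h(L,L)\ge\e^{L^2f(h)}$ by Eq.~\eqref{eq:basic}, where $f(h)$ is its free energy per site. The variational principle with trial state $\nu$ gives $f(h)\ge h\nu(B)/\ell^2$.

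Let $Y$ be the fraction of tiles where $B$ occurs, and take $h=s\ell^2/L^2$. Then
\[
\frac{\e^{s/2}}{z(L)}\le\frac{Z_h(L,L)}{Z(L,L)}=\langle\e^{sY}\rangle_{L,L}\le1+\e^s\langle Y\rangle_{L,L}.
\]
Letting $L\to\infty$ gives $\e^{s/2}\le2N$, a contradiction.
\end{proof}

\subsection{Locating Phase Transitions}\label{sec:locate}

The threshold in Theorem~\ref{thm:main}(b) is very small. For a unique phase, or for a completely broken symmetry, a much larger threshold is available. Part (i) below is the purity argument of Ref.~\cite{OAI}, specialized to square symmetry. We include it because Theorems~\ref{thm:main} and \ref{thm:gibbs} make it a necessary and sufficient test and give it a meaning for Gibbs states.

Suppose a finite group $G$ permutes $\Omega$ and preserves $W$. For commuting $g,h\in G$, let $Z_{g,h}$ be the partition function twisted by $g$ and $h$ along the two cycles. The gauged model is $Z^G=|G|^{-1}\sum_{gh=hg}Z_{g,h}$.

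\begin{proposition}\label{prop:test}
(i) An admissible family is massive with $N=1$ if and only if $X(2L,L)\le5/4$ for some $L$.

(ii) For a Lieb model, $Z^G$ is admissible. If it passes the test in (i), then the original model is massive with $N=|G|$.
\end{proposition}

\begin{proof}
(i) Necessity follows from Eq.~\eqref{eq:E}. For sufficiency, let $\psi(u)=u^2/(2-u^2)$. For nonnegative numbers $x_j$ we have $\sum_{i<j}x_i^2x_j^2\le(\sum_{i<j}x_ix_j)^2$. This gives $X(m,2n)-1\le\psi(X(m,n)-1)$ whenever $X(m,n)\le2$. The symmetry of $Z$ gives the identity
\[
X(4L,L)\,X(L,2L)^2=X(2L,L)^2\,X(2L,2L).
\]
Put $u_L=X(2L,L)-1\le1/4$. Since $X\ge1$,
\[
u_{2L}\le\psi\big((1+u_L)^2(1+\psi(u_L))-1\big)\le\tfrac{15}4u_L^2 .
\]
For the last step, the middle expression divided by $u_L^2$ has nonnegative Taylor coefficients, and it equals $5776/1561<15/4$ at $u_L=1/4$. Hence $u_{2^kL}\le\frac4{15}(15/16)^{2^k}$.

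Next, $\lambda_1(L)^{2L}\le Z(2L,L)$ and $\lambda_1(2L)^{2L}\ge Z(2L,4L)/Z(2L,2L)$. So
\[
2La(L)\le2L[2a(L)-a(2L)]\le\ln[X(2L,L)X(2L,2L)]\le2u_L .
\]
The same bound holds at all scales $2^kL$. As $a$ is nonincreasing, $C<\infty$. Finally $N=\lim_kX(2^{k+1}L,2^kL)=1$.

(ii) The transfer matrix twisted by $g$ is positive semidefinite and commutes with the centralizer of $g$. The function $Z^G$ is the trace of the $n$th power of the direct sum, over conjugacy classes, of these matrices restricted to centralizer-invariant vectors. Reflection in the diagonal gives $Z_{g,h}(m,n)=Z_{h,g}(n,m)$. So $Z^G$ is admissible.

Also $0\le Z_{g,h}(m,n)\le Z_{g,1}(m,n)=Z_{1,g}(n,m)\le Z(m,n)$. Thus $Z/|G|\le Z^G\le|G|Z$, and the two families have the same $f$ and the same $a$. If $Z^G$ passes the test, then $Z$ is massive and $Z^G(L,L)\to1$, which gives $N\le|G|$. The top eigenvector of $M_L$ is $G$-invariant, so $\sum_hZ_{1,h}(L,L)\ge|G|$. Keeping only the terms with $g=1$ or $h=1$ gives $|G|Z^G(L,L)\ge2|G|-z(L)$. Hence $N\ge|G|$.
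\end{proof}

Consider a path of Lieb models from a point that passes test (i) to a point that passes test (ii) with $|G|>1$. By Theorem~\ref{thm:mono}, the massive points with $N=1$ form an open set, so the path has a first point outside it. That point is either critical or has several coexisting pure phases. The two tests therefore bracket a transition.

\subsection{The Ising Critical Point}\label{sec:ising}

For the Lieb-lattice Ising model with coupling $J>0$, the effective square-lattice coupling is $K=\frac12\ln\cosh2J$. Define $\omega(k)\ge0$ by
\[
\cosh\omega(k)=\sinh2K+1/\sinh2K-\cos k .
\]
Up to a term linear in $L$, $\ln\lambda_1(L)=\frac12\sum_p\omega(p)$, where $p$ runs over the $L$ antiperiodic momenta \cite{Kaufman}. We use the identities
\[
\omega(p)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\ln[2\cosh\omega(k)-2\cos p],\qquad
\prod_p(2\cosh\omega-2\cos p)=4\cosh^2\frac{L\omega}2 .
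\]
They give
\begin{equation}
c(L)=\frac{6L}\pi\int_{-\pi}^{\pi}\frac{dk}{2\pi}\ln\big(1+\e^{-L\omega(k)}\big).
\end{equation}
For each $k$, $\omega(k)$ is smallest exactly when $\sinh2K=1$. So every partial sum of $C$, even the first term alone, has its unique maximum at
\[
J_c=\tfrac12\operatorname{arccosh}(1+\sqrt2)\approx0.7643 .
\]
For comparison, the monotone learned in Ref.~\cite{HY} with one $\mathsf A_1$ component peaks at $0.82\pm0.02$.

Let $\omega_c$ be the dispersion at $J_c$, and let $\omega_0=\omega(0)$, which is of order $|J-J_c|$ near $J_c$. We have $\sinh^2(\omega/2)=\sinh^2(\omega_0/2)+\sin^2(k/2)$. Hence $(\omega_c+\omega_0)/2\le\omega$ and $\omega_c\le\omega\le\omega_c+\omega_0$. Also $\omega_c(k)=|k|+O(|k|^3)$ and $\omega_c(k)\ge|k|/2$. It follows that $c(L)=\frac12+O(L^{-2})+O(L\omega_0)$ and $c(L)=O(\e^{-L\omega_0/2})$. Summing the first estimate for $L\le1/\omega_0$ and the second beyond gives
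\begin{equation}
C(J)=\tfrac12\log_2\frac1{|J-J_c|}+O(1)\qquad(J\to J_c).
\end{equation}
The coefficient $1/2$ is the product of the central charge and the correlation length exponent.

Every $J<J_c$ is massive and has a unique Gibbs state, so it passes test (i) at some scale. Every $J>J_c$ passes test (ii), because the gauged model is the Kramers--Wannier dual \cite{KW}. The certified brackets thus shrink to $J_c$.

\section{Summary and Discussion}\label{sec:summary}

We have constructed a continuous and computable monotone for the exact teacher-student flow of reflection-positive models, without assuming a $c$-theorem. Its maxima with value $1$ are exactly the critical points. At every other point, finite-size corrections are exponentially small and the ground state degeneracy counts the periodic pure phases.

These results relate to earlier work as follows.
\begin{itemize}
\item Machine-learning RG: Ref.~\cite{HY} assumes a monotone and tests its use on the Ising model. Theorems~\ref{thm:mono} and \ref{thm:gibbs} justify both the search for peaks and the labeling by degeneracy, for spins with any number of scalar components and for all couplings.

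\item Rigorous tensor RG: Refs.~\cite{KR1,KR2,EKR} control neighborhoods of given fixed points. The explicit region in Ref.~\cite{EKR} includes the Ising model for $K\le0.12$. Those works need no reflection positivity, and Ref.~\cite{EKR} also proves analyticity of the free energy, which we do not. Our criterion is met at every massive point of our class and does not require knowing the fixed point.

\item Purity bootstrap: Using positivity in both directions of the torus to propagate a finite-size estimate is the idea of Ref.~\cite{OAI}; see also Refs.~\cite{Lu,Tasaki}. Grover \cite{Grover} has extended it to higher dimensions, near degeneracy, fermions and tensor-network states. We claim no novelty for that idea or for the recursion in Proposition~\ref{prop:test}(i). Lemma~\ref{lem:key} works by a different mechanism, and it needs no assumption that the spectrum is close to that of a projector. To our knowledge this lemma, the resulting dichotomy and the continuity of the monotone are new. The step from summability to exponential decay is analogous to Simon's theorem for ferromagnetic correlations \cite{Simon}.

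\item Counting phases: Within Pirogov--Sinai theory, the normalized torus partition function is known to converge to the number of stable phases \cite{BI,BK}. Theorem~\ref{thm:gibbs} obtains this for every massive Lieb model, with no small parameter. Its Step 4 is close in spirit to the forbidden-gap argument of Biskup and Koteck\'y \cite{BiK}.
\end{itemize}

Several limitations remain. We prove that $\Phi$ decreases, but not that the flow is its gradient, as Ref.~\cite{HY} assumes. The function $\Phi$ is constant on the critical set, so it does not order critical points by central charge, and we obtain no new estimates of scaling dimensions. Our results concern the exact flow and do not bound the error of a truncated student. Microscopic spins in nontrivial point group representations need not be reflection positive, and are covered only when Eq.~\eqref{eq:adm} holds. Evaluating the criteria by direct diagonalization takes time exponential in $L$. Finally, the threshold $\e^{-34z}$ depends on the torus amplitude. We do not know whether it can be replaced by a universal constant, which would be a lattice counterpart of the bound $c\ge1/2$ for nontrivial unitary conformal field theories \cite{FQS}.

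\end{document}
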